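# Ghost states in high-dimensional climate models: Long transients and ensemble splitting near a boundary crisis under arbitrary forcing

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations with a coupled climate model indicate that the Atlantic Meridional Overturning Circulation (AMOC) can lose its strong state in a boundary crisis, leaving a long-lived chaotic ghost state. We prove that such ghost states arise in smooth models of any dimension, provided that the critical attractor is exponentially mixing and hyperbolic in a statistical sense. Under any time-dependent forcing within a distance $\delta$ of the crisis, the probability of avoiding collapse for $N$ steps is at least $\exp(-C\delta^\gamma N)$, for all $N$ and an explicit $\gamma>0$. The hypotheses concern the critical model alone and require neither uniform hyperbolicity nor knowledge of the edge state. The proof rests on an inequality for shadowing entire ensembles, which holds without any hyperbolicity and has the optimal order at the crisis of the quadratic map. It also yields lower bounds on the width of the forcing window in which an ensemble splits, and on the data needed to locate a crisis.

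## 1. Introduction

Climate simulations that differ only in their initial state can disagree on the fate of the AMOC under identical forcing [1]. Börner, Mehling, von Hardenberg and Lucarini [2] traced this behaviour to the global structure of state space. In PlaSim-LSG, a model with about $10^5$ variables, they found evidence that the strong (ON) state collides with a chaotic edge state between 360 and 460 ppm CO$_2$. They attributed millennial transients and ensemble splitting to the resulting *ghost state*, building on results for a conceptual model [3]. Later studies characterised AMOC edge states in more detail [4,5], and long transients have been identified as an obstacle to early warning [6].

This evidence concerns individual models and a few forcing paths. The classical lifetime laws derive from scaling arguments for maps in one or two dimensions [7,8], and the tipping window has been analysed for chaotically forced low-dimensional systems [9]. Rigorous escape-rate theory covers holes cut into a fixed hyperbolic map [10]. Katok's horseshoes [11] provide chaotic sets that survive perturbation, but no rate in terms of the perturbation size. For quadratic Misiurewicz maps, Dobbs and Korepanov [12] determined how long statistics persist under a constant parameter change. To our knowledge, no power-law bound on ghost lifetimes has been proved for general nonuniformly hyperbolic attractors in arbitrary dimension, even at constant forcing.

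Shadowing is a natural tool, since it can hold for long times without uniform hyperbolicity [13,14]. However, a shadowing trajectory may be atypical [15,16], so its existence does not determine a tipping probability. Tupper [17] showed that closeness of path distributions is equivalent to shadowing by a measure-preserving map. What is missing is a quantitative construction of such a map.

Here, we construct one from least-squares shadowing [18] and use it to prove the ghost-state mechanism proposed in Ref. [2]. Section 2 states the setting and the main result. Section 3 derives the ensemble shadowing inequality, which we apply to the crisis in section 4. Section 5 treats ensemble splitting, detectability and two explicit examples. Auxiliary proofs are given in the Supplemental Information.

## 2. A climate model at a boundary crisis

### 2.1 Model configuration

We describe the climate by
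$$x_{n+1}=f_n(x_n),\qquad x_n\in\mathbb R^D,$$
where one step may represent a model year and some coordinates may be periodic. A *scenario* is a sequence of $C^2$ maps with $\|f_n'\|,\|f_n''\|\le M$, for a fixed $M\ge2$. Scenarios $(f_n)$ and $(g_n)$ are *within distance $\delta$* if
$$|g_n-f_n|\le\delta,\qquad \|g_n'-f_n'\|\le\delta$$
everywhere and for all $n$. This covers small changes of a forcing path $\lambda_n$, at any rate, as well as model errors. An *ensemble* draws $x_0$ from a compactly supported Lipschitz probability density $\rho$.

The *critical scenario* is $f_n=f$, the model frozen at the crisis value $\lambda_c$. At this value the ON state does not yet leak. We therefore take a compact ON region $\mathcal A$ with $f(\mathcal A)\subset\mathcal A$, and an open set $U$ with $\operatorname{supp}\rho\subset U\subset\mathcal A$. The edge state may touch $\mathcal A$.

We fix an open neighbourhood $V$ of $\mathcal A$ and let $\tau$ be the first exit time from $V$. Any collapse requires such an exit. Constants $C,c>0$ may depend on the critical model, $M$, $\rho$ and $V$, but not on the perturbation or the time horizon.

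### 2.2 Assumptions on the critical state

Along a trajectory, write $A_n=f_n'(x_n)$ and $A_{m,n}=A_{n-1}\cdots A_m$. For $n,\ell\ge1$, put $m=\max(n-\ell,0)$ and
$$s_\ell(n)=\max_{|v|=1}\ \min_{a\in\mathbb R^D}\Big\{w|a|+\big|A_{n,n+\ell}(v-A_{m,n}a)\big|\Big\},\tag{1}$$
where $w=1$ for $n>\ell$ and $w=M^{-\ell}/8$ otherwise. This number is small if every perturbation consists of a part that has recently grown from a small seed and a part that is about to decay. It measures, over a finite time, whether the unstable and stable directions span the state space.

**(A1) Statistical hyperbolicity.** For some $\alpha\in(0,\log M]$, the critical ensemble satisfies
$$\mathbb P\big(s_\ell(n)>1/8\big)\le Ce^{-\alpha\ell}\qquad(n,\ell\ge1).$$

**(A2) Mixing.** There is a probability measure $\nu$ without atoms, with $\nu(U)>0$, such that
$$\Big|\int\varphi\cdot(\psi\circ f^n)\,dx-\int\psi\,d\nu\Big|\le Ce^{-cn}\|\varphi\|_{\rm Lip}\|\psi\|_{\rm Lip}$$
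for all Lipschitz probability densities $\varphi$ supported in $U$ and all bounded Lipschitz $\psi$. The norm $\|\cdot\|_{\rm Lip}$ includes the supremum norm.

Assumption (A1) permits tangencies and a fluctuating number of unstable directions. It follows from a large deviation bound of the kind studied numerically in atmospheric and climate models [19,20].

**Proposition 1.** *Let $\|(f')^{-1}\|\le M$ on $\mathcal A$. Suppose there are nonzero numbers $\chi_1\ge\dots\ge\chi_D$ such that, for every $\epsilon>0$, the singular values $\sigma_i$ obey*
$$\mathbb P\big(|\ell^{-1}\log\sigma_i(A_{n,n+\ell})-\chi_i|>\epsilon\big)\le C_\epsilon e^{-c_\epsilon\ell}$$
*for all $i,n,\ell$, with $c_\epsilon>0$. Then (A1) holds.*

The proof is in section S2.

### 2.3 Main result

**Theorem 1.** *Assume (A1) and (A2), and set $\gamma=\alpha/(32\log M)$. There are $C,\delta_0>0$ such that the following holds for all $\delta\le\delta_0$, every scenario $(g_n)$ within distance $\delta$ of the critical one, and all $N\ge1$.*

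*(a) Lifetime. The forced ensemble satisfies*
$$\mathbb P(\tau>N)\ge\exp(-C\delta^\gamma N).\tag{2}$$

*(b) Climate. The critical trajectory $x_n$ and the forced trajectory $\tilde x_n$, each with initial density $\rho$, can be coupled so that*
$$\sum_{n=0}^N|\tilde x_n-x_n|^2\le\delta\tag{3}$$
*with probability at least $1-C\delta^{2\gamma}N$.*

*(c) Ghost state. If $g_n=g$ is constant, then $V$ contains a compact $g$-invariant set of positive topological entropy.*

In particular, the mean lifetime is at least $\delta^{-\gamma}/C$, and the asymptotic escape rate is at most $C\delta^\gamma$. Nothing is assumed about the dynamics of the perturbed model.

## 3. Beyond single trajectories: Shadowing an ensemble

In this section the reference scenario $(f_n)$ is arbitrary, and neither (A1) nor (A2) is assumed.

### 3.1 The shadowing cost

For a trajectory $X=(x_0,\dots,x_N)$, define
$$(Ly)_n=y_n-A_{n-1}y_{n-1},\qquad 1\le n\le N.$$
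The operator $L$ is onto, and $R=L^T(LL^T)^{-1}$ gives the least-squares solution of $Ly=b$. Using Euclidean norms on sequences, set
$$K=\|R\|,\qquad \Gamma=\max_{|b_1|,\dots,|b_N|\le1}\|Rb\|^2.$$
We call $\Gamma$ the *shadowing cost*. It depends only on the tangent-linear model.

Let $\|\cdot\|_F$ denote the Frobenius norm. Then
$$K^2\le\Gamma\le NK^2,\qquad N\le(1+M)^2\Gamma,\qquad \|R\|_F^2\le D\Gamma.\tag{4}$$
The middle bound uses $\|L\|\le1+M$. The last follows by averaging $\|Rb\|^2$ over independent uniformly distributed unit vectors $b_n$.

Suppose each $A_n$ changes by at most $\eta$. Then $R(I+(\tilde L-L)R)^{-1}$ is a right inverse of the new operator $\tilde L$. Since the least-squares solution has minimal norm,
$$\tilde K\le\frac{K}{1-\eta K},\qquad \sqrt{\tilde\Gamma}\le\frac{\sqrt\Gamma}{1-\eta\sqrt\Gamma},\tag{5}$$
whenever the respective denominator is positive.

We also need the operator norm induced by $\max_n|b_n|$:
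$$\|R\|_\infty\le(1+M)^3K^4.\tag{6}$$
This is a simple form of the decay estimate for inverses of banded matrices [21]. Put $B=(1+M)^2$. The block-tridiagonal matrix $S=I-LL^T/B$ has norm at most $1-1/(BK^2)$. Since $S^j$ has $2j+1$ block diagonals, $\|S^j\|_\infty\le(j+1)\|S\|^j$. Summing $(LL^T)^{-1}=B^{-1}\sum_jS^j$ gives $\|(LL^T)^{-1}\|_\infty\le BK^4$, and (6) follows.

### 3.2 Transporting the ensemble

Can we assign shadowing trajectories to all ensemble members at once without distorting their probabilities? The following lemma shows that one number controls both the shadowing distance and the distortion.

**Lemma 1.** *Let $(g_n)$ be within distance $\delta$ of $(f_n)$, and fix $N$. There is an injective $C^1$ map $\Psi$ on an open subset of $\mathbb R^D$ with the following properties. Here $\tilde x_n$ is the $g$-trajectory starting at $\Psi(x_0)$.*

*(i) If $16M\delta\Gamma\le1$ at $x_0$, then $\Psi(x_0)$ is defined, (3) holds, and*
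$$|\log\det\Psi'(x_0)|\le8DM\delta\Gamma.$$

*(ii) If $K\le K_*$ at $x_0$, where $K_*\ge1$ and $600M^4K_*^5\delta\le1$, then $\Psi(x_0)$ is defined and*
$$\max_{n\le N}|\tilde x_n-x_n|\le1/K_*,\qquad|\log\det\Psi'(x_0)|\le8DM\delta NK_*^2.$$

*Proof.* **Construction.** Let $h_n=g_n-f_n$ and $f_n^t=f_n+th_n$ for $0\le t\le1$. Along the $f^t$-trajectory from a given point, put
$$Y=Rb,\qquad b_{n+1}=h_n(x_n).$$
The initial entry $Y_0$ is a time-dependent $C^1$ vector field on $\mathbb R^D$. Let $\phi_t$ be its flow. We take $\Psi=\phi_1$, which is injective on its domain.

Let $X(t)$ be the $f^t$-trajectory from $\phi_t(x_0)$, with associated quantities $K_t$ and $\Gamma_t$. Differentiating the model equation gives $L\dot X=b$. Since $\dot X_0=Y_0$, we obtain
$$\dot X=Y,\qquad\|Y\|\le\delta\sqrt{\Gamma_t}.$$

**Volume distortion.** Let $\Phi$ be the derivative of the whole $f^t$-trajectory with respect to its initial point. Write $L=(-F,E)$, where $F$ has $D$ columns and $E$ is lower triangular with unit diagonal. Then $\Phi$ consists of $I$ stacked on $E^{-1}F$, and Sylvester's determinant identity gives
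$$\det(\Phi^T\Phi)=\det(LL^T).$$
With $W=\partial X(t)/\partial x_0=\Phi\,\phi_t'$, it follows that
$$\log\det\phi_t'=\tfrac12\log\det(W^TW)-\tfrac12\log\det(LL^T).\tag{7}$$

The columns of $W$ span $\ker L$. Choose an orthonormal basis $e_1,\dots,e_D$ of this space, and let $\partial_i$ denote differentiation in the direction of $x_0$ for which $\partial_iX=e_i$. The $t$-derivative of the first term in (7) is $\sum_i\langle e_i,\partial_iY\rangle$.

Write $Y=L^Tp$, where $p=R^TY$ satisfies $\|p\|\le\delta\Gamma_t$. Because $Le_i=0$,
$$\langle e_i,\partial_iY\rangle=\langle(\partial_iL)e_i,p\rangle.$$
The entries of $(\partial_iL)e_i$ are $-(f_n^t)''[e_{i,n},e_{i,n}]$, so its norm is at most $M$. The first term in (7) therefore changes at a rate of at most $DM\delta\Gamma_t$.

The derivative of $\frac12\log\det(LL^T)$ is $\operatorname{tr}(\dot LR)$. Using $\|\dot A_n\|\le M|Y_n|+\delta$ and (4),
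$$|\operatorname{tr}(\dot LR)|\le\sqrt D\,\big(M\|Y\|+\delta\sqrt N\big)\sqrt{D\Gamma_t}\le D(2M+1)\delta\Gamma_t.$$
Altogether,
$$\Big|\frac d{dt}\log\det\phi_t'\Big|\le4DM\delta\Gamma_t.\tag{8}$$

**Continuation to $t=1$.** In case (i), as long as the cost stays below $4\Gamma$, each $A_n$ has changed by at most $\eta=2M\delta\sqrt\Gamma+\delta$. By (4),
$$\eta\sqrt\Gamma\le(3M+1)\delta\Gamma\le1/4.$$
Equation (5) then improves the bound to $\Gamma_t\le2\Gamma$. By continuity, the flow exists up to $t=1$ and this bound holds throughout. Hence $\|X(1)-X(0)\|^2\le2\delta^2\Gamma\le\delta$, and (8) gives the determinant estimate.

In case (ii), as long as $K_t\le2K_*$, Eq. (6) bounds the displacement of each $x_n$ by $128M^3K_*^4\delta\le1/K_*$. Thus $\eta\le129M^4K_*^4\delta$ and $\eta K_*<1/4$. Equation (5) improves the bound to $K_t\le4K_*/3$. The flow again reaches $t=1$, with $\Gamma_t\le2NK_*^2$, and (8) applies. ∎

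**Theorem 2 (ensemble shadowing).** *For any two scenarios within distance $\delta$, the ensembles can be coupled so that (3) fails with probability at most*
$$\mathcal E=\mathbb E\min\{1,\,16DM\delta\Gamma\}+c_\rho\sqrt\delta.\tag{9}$$
*The expectation refers to the reference ensemble, and $c_\rho=\operatorname{Lip}(\rho)\operatorname{vol}(\operatorname{supp}\rho)$.*

*Proof.* On the set $\{16M\delta\Gamma\le1\}$, define
$$\rho_0=\min\{\rho,\ (\rho\circ\Psi)\det\Psi'\},$$
and put $\rho_0=0$ elsewhere. Since $\Psi$ is injective, both $\rho_0\,dx$ and its image under $\Psi$ are dominated by $\rho\,dx$. We may therefore pair $x_0$ with $\Psi(x_0)$ on this mass and couple the remainders arbitrarily.

On that set, Lemma 1(i) gives
$$\rho_0\ge e^{-8DM\delta\Gamma}\big(\rho-\operatorname{Lip}(\rho)\sqrt\delta\big).$$
Off it, the minimum in (9) equals one. Integrating $\rho-\rho_0$ over $\operatorname{supp}\rho$ proves the claim. ∎

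### 3.3 From local hyperbolicity to shadowing cost

The link with (A1) is provided by the following lemma, proved in section S1.

**Lemma 2.** *(i) If $s_\ell(n)\le1/4$ for $1\le n\le N$, then $K\le8M^{3\ell}$.*

*(ii) Suppose $s_\ell(n)\le1/4$, and the matrices entering (1) change by at most $\eta$ while keeping norm at most $M$. Then $s_\ell(n)$ increases by at most $2M^{4\ell}\eta$.*

## 4. Boundary crisis: Lifetime of the ghost state

We now prove Theorem 1. Set
$$\ell=\Big\lfloor\frac{\log(1/\delta)}{16\log M}\Big\rfloor,\qquad r=M^{-16\ell},\qquad T=\lfloor e^{\alpha\ell/2}\rfloor,\qquad K_*=8M^{3\ell}.$$
Then $\delta\le r$, and $T$ is comparable to $\delta^{-\gamma}$. We take $\delta$ small throughout; in particular, $T>2\ell$. The symbol $o(1)$ refers to $\delta\to0$.

### 4.1 Following the former attractor

By (A1), Lemma 2(i) and (4), we have $\Gamma\le NK_*^2$ outside an event of probability $CNe^{-\alpha\ell}$. Theorem 2 gives
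$$\mathcal E\le CNe^{-\alpha\ell}+CNrM^{6\ell}+c_\rho\sqrt r\le CNe^{-\alpha\ell}\le C\delta^{2\gamma}N.\tag{10}$$
This proves (b). The argument uses only (A1), and it applies equally to a nonautonomous reference scenario.

Critical trajectories remain in $\mathcal A$, so $\mathbb P(\tau\le N)\le C\delta^{2\gamma}N$. For $N\le T$ the right-hand side is below $1/2$. The inequality $1-u\ge e^{-2u}$ for $0\le u\le1/2$ then proves (a) in this range.

### 4.2 Arbitrarily long transients

The estimate (10) cannot simply be iterated, because conditioning on survival destroys the regularity of the ensemble. We restore regularity with small auxiliary kicks, and then remove them by shadowing.

Let $\xi$ be a random vector with density $r^{-D}k(\xi/r)$, where $k$ is a smooth probability density supported in the unit ball. Call a state *good* if its critical trajectory satisfies
$$s_\ell(n)\le1/6\qquad(\ell<n\le T+\ell).$$
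The function $q(x)=\mathbb P(x+\xi\text{ is good})$ has Lipschitz norm at most $C/r$.

**Step 1: Kicks on the attractor usually produce good states.** Fix $|\xi|\le r$ and add $\xi$ to the critical model's state at time $T$. This defines a scenario within distance $r$ of the critical one.

Apply (b) with $r$ in place of $\delta$ and horizon $2T+2\ell$. By this coupling and (A1), the following holds with probability $1-o(1)$, uniformly in $\xi$. The critical trajectory has $s_\ell(n)\le1/8$ up to the horizon, and the kicked trajectory stays within $\sqrt r$ of it.

Since $2M^{4\ell+1}\sqrt r\to0$, Lemma 2(ii) shows that the kicked state at time $T$ is then good. Averaging over $\xi$ gives $\int\rho\cdot(q\circ f^T)\,dx=1-o(1)$. As $e^{-cT}/r\to0$, (A2) yields
$$\int q\,d\nu=1-o(1).\tag{11}$$

**Step 2: Good blocks can be chained.** Because $\nu$ has no atoms and $\nu(U)>0$, we can fix disjoint closed balls $B_1,B_2\subset U$, a number $\beta>0$, and Lipschitz functions $0\le\zeta_i\le1$ supported in $B_i$ with $\int\zeta_i\,d\nu\ge3\beta$. Define
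$$S_i=\{x\in B_i:q(x)\ge1-\beta\},\qquad\psi_i=\zeta_i\max\{0,\,1-(1-q)/\beta\}.$$
Then $\psi_i\le\mathbf 1_{S_i}$ and $\|\psi_i\|_{\rm Lip}\le C/r$. By (11), $\int\psi_i\,d\nu\ge3\beta-o(1)$.

For $x\in S_1\cup S_2$, the density of $x+\xi$ is supported in $U$ and has Lipschitz norm at most $Cr^{-D-1}$. Since $e^{-cT}r^{-D-2}\to0$, (A2) gives $\mathbb P(f^T(x+\xi)\in S_i)\ge2\beta$. Subtracting the probability that $x+\xi$ is not good, we get
$$\mathbb P\big(x+\xi\text{ is good and }f^T(x+\xi)\in S_i\big)\ge\beta.\tag{12}$$

Similarly, by (A1) and (A2), an initial state $Z_0$ with density $\rho$ meets the following three conditions with probability at least $2\beta-o(1)\ge\beta$:

- $f^T(Z_0)\in S_i$;
- $s_\ell(n)\le1/8$ for $1\le n\le T+\ell$;
- $\rho(Z_0)\ge2\operatorname{Lip}(\rho)/K_*$.

Now prescribe an itinerary $i_1,\dots,i_J\in\{1,2\}$ and let $Z_j=f^T(Z_{j-1})+\xi_j$ for $1\le j<J$, with independent kicks. Consider the event that $Z_0$ meets these conditions with $i=i_1$, that $Z_1,\dots,Z_{J-1}$ are good, and that $f^T(Z_{j-1})\in S_{i_j}$ for all $j\le J$. By (12) and the Markov property, it has probability at least $\beta^J$.

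By Fubini's theorem, there is a *fixed* sequence of kicks for which the corresponding set $G$ of initial states has $\rho$-mass at least $\beta^J$.

**Step 3: Removing the kicks.** The fixed kicks define a deterministic scenario within distance $2r$ of $(g_n)$. Its trajectories from $G$ remain in $\mathcal A$, since every $Z_j$ lies in $U$.

We claim that these trajectories have $s_\ell(n)\le1/4$ for all $n\le JT$. For $n\le\ell$, no kick enters (1). For $jT+\ell<n\le(j+1)T+\ell$, the states entering (1) lie after time $jT$ and are affected by at most one further kick. They are therefore within $M^{2\ell}r$ of the critical trajectory from $Z_j$. Since $2M^{6\ell+1}r\to0$, Lemma 2(ii) proves the claim.

Lemma 2(i) now gives $K\le K_*$ on $G$ over the entire horizon $JT$, however large $J$ is. Because $rK_*^5\to0$, Lemma 1(ii) applies with the kicked scenario as reference. The $g$-trajectories from $\Psi(G)$ stay within $1/K_*$ of $\mathcal A$, and
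$$|\log\det\Psi'|\le16DM\,r\,JTK_*^2\le J.$$
The third condition on $Z_0$ ensures that $\rho\circ\Psi\ge\rho/2$ on $G$. A change of variables gives
$$\mathbb P(\tau>JT)\ge\int_G(\rho\circ\Psi)\det\Psi'\,dx\ge\tfrac12(\beta/e)^J.$$
For $N\ge T$, take $J=\lceil N/T\rceil\le2N/T$. This completes the proof of (a).

### 4.3 The ghost state is chaotic

Let $g_n=g$. For every finite itinerary, Step 3 provides a $g$-trajectory that stays within $1/K_*$ of $\mathcal A$ and lies within $r+1/K_*$ of $B_{i_j}$ at time $jT$. By compactness, every infinite itinerary is realised too.

The enlarged balls are disjoint. Hence the compact set $\Lambda$ of points whose forward orbit stays within $1/K_*$ of $\mathcal A$ has topological entropy at least $(\log2)/T$. The invariant set $\bigcap_ng^n(\Lambda)$ contains the nonwandering set of $g|_\Lambda$ and has the same entropy. This proves (c). ∎

## 5. Role of the ghost state under nonautonomous forcing

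### 5.1 Ensemble splitting

Suppose that, at a constant forcing slightly beyond the crisis, almost every member eventually collapses. For every sufficiently long overshoot, at least half of the ensemble then collapses. By (2), a fraction of at least $\exp(-C\delta^\gamma N)$ remains near the ON state. Thus no finite overshoot duration makes collapse certain. This differs from a saddle-node bifurcation of an equilibrium, where all nearby trajectories leave within a time of order $\delta^{-1/2}$.

Splitting into two large groups can be quantified as well. Let $a(x)$ be an AMOC index, scaled to have Lipschitz constant one. We say that a scenario *splits with fraction $p$* if both $\{a(x_N)\le a_-\}$ and $\{a(x_N)\ge a_+\}$ have probability at least $p$, where $a_-<a_+$.

**Corollary 1.** *Suppose a scenario splits with fraction $p$, and its shadowing cost is at most $\Gamma_*$ with probability at least $1-p/4$. Then every scenario within distance*
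$$\delta\le\min\Big\{\frac{p}{128DM\Gamma_*},\ \frac{p^2}{64c_\rho^2}\Big\}$$
*splits with fraction $p/2$, for the thresholds $a_-+\sqrt\delta$ and $a_+-\sqrt\delta$. If the splitting scenario satisfies (A1), the conclusion also holds for $\delta\le c(p/N)^{1/(2\gamma)}$.*

*Proof.* Under the coupling of Theorem 2, each event loses at most probability $\mathcal E\le p/4+p/8+p/8$. The last statement follows from (10). ∎

One ensemble and its tangent-linear model therefore bound the width of the splitting window from below, for all directions of perturbation at once. A very narrow window requires a very large shadowing cost.

### 5.2 Detecting the crisis

**Corollary 2.** *Assume (A1). Observe $a(x_n)$, with independent Gaussian errors of variance $\sigma^2$, along independent runs from $\rho$ of prescribed lengths totalling $N_{\rm tot}$. For any two scenarios within distance $\delta\le\delta_0$ of the critical one, the laws of the records differ in total variation by at most*
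$$C(1+\sigma^{-1})\,\delta^{2\gamma}N_{\rm tot}.$$

*Proof.* Compare each scenario with the critical one. When (3) holds, the Gaussian records of one run differ in total variation by at most $\sqrt\delta/\sigma$. Add the failure probability (10) and sum over the runs. ∎

No early-warning statistic based on such records can reliably distinguish $\lambda_c-\delta$ from $\lambda_c+\delta$ when $N_{\rm tot}\ll\delta^{-2\gamma}$.

### 5.3 Two explicit crises

Both examples have $\lambda_c=0$ and satisfy (A1) and (A2), as verified in section S3. The quadratic terms are cut off away from the ON region, so that derivatives are bounded and the collapsed region is absorbing.

**Collision with a chaotic edge state.** Consider a fold driven by a chaotic angle,
$$\theta_{n+1}=2\theta_n\ (\mathrm{mod}\ 2\pi),\qquad z_{n+1}=z_n+\tfrac12z_n^2-\tfrac14(1-\cos\theta_n)+\lambda.\tag{13}$$
For small $\lambda<0$, the strip $-3/2\le z\le0$ is mapped into its interior. For $\lambda>0$, almost every trajectory escapes, because $\theta_n$ has arbitrarily long stays near zero. This is a crisis of the type introduced in Ref. [8], whose edge state is an invariant graph over the doubling map. Theorem 1 applies to all small time-dependent perturbations, including feedback of $z$ on $\theta$.

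**Optimality of the shadowing inequality.** Consider
$$x_{n+1}=x_n^2-2-\lambda,\qquad\mathcal A=[-2,2],\qquad V=(-3,3).\tag{14}$$
Here Eq. (9) gives $\mathbb P(\tau\le N)\le CN\sqrt\delta$ for every scenario within distance $\delta$. Conversely, at $\lambda=\delta$ the probability of escaping by time $t\delta^{-1/2}$ is close to one for large $t$ and small $\delta$. Theorem 2 therefore recovers the classical exponent $1/2$ [7] with no logarithmic loss.

## 6. Discussion and conclusion

Ref. [2] inferred a long-lived chaotic ghost state from simulations of one model at selected CO$_2$ levels. We have shown that such a state follows from two statistical properties of the attractor at the crisis. The conclusion holds in any dimension and for any type of edge state. The lifetime bound is uniform over all sufficiently small forcing histories and model errors, and it remains valid for arbitrarily long times.

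The results have limits. We have not verified (A1) and (A2) for PlaSim-LSG, whose convective adjustment would first need to be smoothed. Proposition 1 excludes zero Lyapunov exponents, and large deviation laws are hard to establish numerically for slow ocean modes [20]. Theorem 2 and the first part of Corollary 1 do not need these assumptions.

The exponent $\gamma$ is not optimised, and the constants depend on the dimension and the initial ensemble. Theorem 1 describes forcing near the crisis, so it does not cover large, rapid overshoots. It bounds lifetimes only from below; transients at crises such as (13) can outlast every power law [8]. Finally, Corollary 1 bounds the persistence of large-fraction splitting and takes one splitting scenario as input.

For applications, the relevant quantity is the distribution of the shadowing cost. It is determined by the tangent-linear model along ordinary ensemble runs, and it bounds how strongly tipping probabilities can respond to a change of scenario.

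*Data availability.* This study is analytical and involves no simulations or data.

# Supplemental Information

## S1. Proof of Lemma 2

**(i)** Consider a single input $b_n=v$. Choose the minimiser $a$ in (1), scaled with $|v|$, and put $v_s=v-A_{m,n}a$. Then
$$|a|\le2M^\ell|v|,\qquad|v_s|\le3M^{2\ell}|v|.$$
Define
$$y_j=-A_{m,j}a\quad(m\le j<n),\qquad y_j=A_{n,j}v_s\quad(n\le j<n+\ell),$$
with zeros elsewhere, and truncate at $N$.

We have $(Ly)_n=v$. The only other nonzero entries of $Ly$ are $-a$ at time $n-\ell$, if $n>\ell$, and $-A_{n,n+\ell}v_s$ at time $n+\ell$, if $n+\ell\le N$. Each has norm at most $|v|/4$. Moreover,
$$|y_{n-i}|\le2M^{2\ell-i}|v|\quad(1\le i\le\ell),\qquad|y_{n+i}|\le3M^{2\ell+i}|v|\quad(0\le i<\ell).$$
These coefficients sum to at most $4M^{3\ell}$.

Add the sequences for all inputs $b_n$. Young's convolution inequality gives $\|y\|\le4M^{3\ell}\|b\|$, while the residual satisfies $\|Ly-b\|\le\|b\|/2$. Repeating the construction on successive residuals gives an exact solution of norm at most $8M^{3\ell}\|b\|$.

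**(ii)** Keep the same $a$ for each unit vector $v$. A product of $j$ matrices changes by at most $jM^{j-1}\eta$. The expression in (1) thus increases by at most
$$\big(\ell M^{\ell-1}+2\ell M^{2\ell-1}\cdot2M^\ell\big)\eta\le2M^{4\ell}\eta,$$
where we used $\ell\le M^{\ell-1}$. ∎

## S2. Proof of Proposition 1

We compare two time scales, as in the avalanche principle of Goldstein and Schlag [22]. For $n\le\ell$, choosing $a=A_{0,n}^{-1}v$ gives $s_\ell(n)\le1/8$.

For $n>\ell$, write $A_-=A_{n-\ell,n}$ and $A_+=A_{n,n+\ell}$. Let $u$ be the number of positive $\chi_i$, and set $\chi=\min_i|\chi_i|$ and $\epsilon=\chi/(10D)$. Outside an event of exponentially small probability, all finite-time exponents of $A_-$, $A_+$ and $A_+A_-$ are within $\epsilon$ of their limits. We work outside this event.

If $u=0$, take $a=0$. If $u=D$, take $a=A_-^{-1}v$. In both cases $s_\ell(n)\le e^{-0.9\chi\ell}$.

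Otherwise, let the columns of $P$ be the $u$ leading left singular vectors of $A_-$, and those of $Q$ the $u$ leading right singular vectors of $A_+$. After normalisation, each exterior power $\wedge^uA_\pm$ differs from its leading rank-one part by $\sigma_{u+1}/\sigma_u\le e^{-\chi\ell}$. Consequently,
$$e^{-0.4\chi\ell}\le\frac{\|\wedge^u(A_+A_-)\|}{\|\wedge^uA_+\|\,\|\wedge^uA_-\|}\le|\det(Q^TP)|+2e^{-\chi\ell}.$$
All singular values of $Q^TP$ are at most one. Hence $\|(Q^TP)^{-1}\|\le2e^{0.4\chi\ell}$ for large $\ell$.

For $|v|=1$, put $v_u=P(Q^TP)^{-1}Q^Tv$ and $a=A_-^{-1}v_u$. Since $v_u$ lies in the range of $P$ and $Q^T(v-v_u)=0$,
$$|a|+|A_+(v-v_u)|\le e^{-0.9\chi\ell}\big(|v_u|+|v-v_u|\big)\le5e^{-\chi\ell/2}.$$
This is below $1/8$ for large $\ell$. Enlarging $C$ covers the remaining $\ell$. ∎

## S3. Verification of the examples

### The chaotically driven fold

At $\lambda=0$, the strip $\mathcal A=\{-1\le z\le0\}$ is forward invariant under (13). Let $U$ be its interior. The vertical derivative satisfies
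$$0\le1+z_{n+1}\le1-\tfrac14(1-\cos\theta_n),$$
so it is at most $3/4$ whenever $\cos\theta_n\le0$. For uniform $\theta_0$, these events are independent with probability $1/2$. Thus, for any initial density $\varphi$, the vertical Lipschitz constant over $\ell$ steps has mean at most $C\|\varphi\|_\infty(7/8)^\ell$.

In (1), choose $a=(2^{m-n}v_\theta,0)$. Then $v-A_{m,n}a$ is vertical and has length at most $2$. Therefore
$$s_\ell(n)\le2^{-\ell}+2\prod_{j=n}^{n+\ell-1}(1+z_j),$$
and Markov's inequality gives (A1).

For (A2), replace $z_{n-j}$ by $0$. This changes the mean of $\psi$ at time $n$ by at most $C(7/8)^j\|\varphi\|_{\rm Lip}\|\psi\|_{\rm Lip}$. The density of $\theta_{n-j}$ differs from the uniform density by at most $C2^{j-n}\|\varphi\|_{\rm Lip}$. Hence
$$\int\varphi\cdot(\psi\circ f^n)=\int\psi\big(f^j(\theta,0)\big)\frac{d\theta}{2\pi}+O\Big(\big[(7/8)^j+2^{j-n}\big]\|\varphi\|_{\rm Lip}\|\psi\|_{\rm Lip}\Big).$$
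Using this for all $n\ge2j$ shows exponential convergence to an invariant measure $\nu$ independent of $\varphi$. Its $\theta$-marginal is uniform, so it has no atoms. Also $\nu(U)=1$, since the boundary of the strip is reached only from $\theta\in\{0,\pi\}$.

### The quadratic map

Take $U=(-1,1)$. At $\lambda=0$, write $x_n=2\cos\theta_n$ with $\theta_{n+1}=2\theta_n$. The density of $\theta_n$ is bounded and becomes uniform at rate $2^{-n}$. This gives (A2), with $\nu$ the arcsine law.

We have $A_{m,n}=2^{n-m}\sin\theta_n/\sin\theta_m$. Choosing $a=v/A_{m,n}$ gives $s_\ell(n)\le2^{-\ell}/|\sin\theta_n|$, and (A1) follows.

The sequence $y_n=-\sum_{j=n+1}^Nb_j/A_{n,j}$ solves $Ly=b$. For $|b_j|\le1$, it satisfies $|y_n|\le\sum_{j>n}2^{n-j}/|\sin\theta_j|$. By Young's inequality,
$$\Gamma\le\sum_{j=1}^N\frac1{\sin^2\theta_j}.$$
Since $\mathbb E\min\{1,C\delta/\sin^2\theta_j\}=O(\sqrt\delta)$, Eq. (9) gives $\mathcal E\le CN\sqrt\delta$.

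For the converse, put $\lambda=\delta$ and $\mu=2+\delta$. Let $x_*$ be the positive fixed point, so that $\mu-x_*\sim2\delta/3$. The complement of $I=[-x_*,x_*]$ is forward invariant. With $u(x)=\pi^{-1}(x_*^2-x^2)^{-1/2}$, each inverse branch $x=\pm\sqrt{\mu+y}$ satisfies
$$u(x)|dx|=\tfrac12\omega(y)u(y)|dy|,\qquad\omega(y)=\sqrt{\frac{x_*+y}{\mu+y}}\le1.$$
Because $\rho\le Cu$, the density on $I$ remains below $Cu$, and
$$\mathbb P(x_N\in I)\le C\,\mathbb E\prod_{j=1}^N\omega(y_j).\tag{S1}$$
Here $y_N$ has density $u$, and its preimages $y_{N-1},y_{N-2},\dots$ are chosen with independent fair signs.

In the coordinate $\arccos(x/x_*)$, both branches contract by a factor of at least two, and the positive branch fixes $x_*$. After $j$ plus signs followed by a minus sign, the preimage thus lies within $C4^{-j}$ of $-x_*$. Choose $j$ with $4^{-j}$ comparable to a sufficiently small multiple of $\delta$. Each such word then contributes a factor $\omega\le2^{-1/2}$.

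The word cannot overlap itself, so the variance of its number of occurrences is at most the mean. For $N=\lceil t\delta^{-1/2}\rceil$, this mean is comparable to $t$. By Chebyshev's inequality, (S1) tends to zero as $t\to\infty$, uniformly for small $\delta$.

Finally, the probability of first leaving $I$ by less than $\delta^3$ is $O(\delta^{3/2})$ per step, hence $O(t\delta)$ in total. Outside $I$, the distance to $I$ grows at least fourfold per step until the trajectory leaves $V$. All other escaping trajectories therefore leave $V$ within $O(\log(1/\delta))$ further steps. ∎
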